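\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{note*}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\card}[1]{\lvert #1 \rvert}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Qut{Qut}
\DeclareMathOperator\rel{rel}

\title{A Short Proof of Quantum Sabidussi's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	The quantum version of Sabidussi's theorem, due to \'Arnad\'ottir, van Dobben de Bruyn, Kar, Roberson and Zeman, determines when the quantum automorphism group of a lexicographic product of finite graphs is the free wreath product of those of its factors.
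	We give a short, self-contained proof.
	In place of the Weisfeiler--Leman algorithm we use a single invariant of two non-adjacent vertices $p$ and $q$: the size of the connected component of $q$ among the non-neighbours of $p$.
\end{abstract}

\maketitle

\section{Introduction}

The lexicographic product $X[Y]$ consists of one copy of the graph $Y$ for each vertex of the graph $X$, two copies being completely joined when the corresponding vertices are adjacent.
Its automorphisms that send copies to copies form the wreath product $\Aut(Y)\wr\Aut(X)$, and Sabidussi \cite{Sab59,Sab61} determined when there are no others.

The same question can be asked of the quantum automorphism group $\Qut(X[Y])$, in the sense of Banica \cite{Ban05}, with Bichon's free wreath product $\wr_*$ \cite{Bic04} in the role of the wreath product.
In 2007, Banica and Bichon obtained the expected formula for regular graphs under spectral hypotheses \cite{BB-small}, and also for an edge-coloured product in which the copies of $Y$ are marked by the colours \cite{BB-free}.
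In 2016, Chassaniol \cite{Cha16} showed that Sabidussi's conditions are the right ones for all regular graphs.
In 2024, \'Arnad\'ottir, van Dobben de Bruyn, Kar, Roberson and Zeman settled the general case, as follows.

\begin{thm}[{\cite[Theorem 1.1]{ADKRZ}}]
	\label{main-result}
	For finite graphs $X$ and $Y$, the equality $\Qut(X[Y]) = \Qut(Y) \wr_* \Qut(X)$ holds if and only if
	\begin{enumerate}[label=\textup{(\roman*)}]
		\item\label{c1} $Y$ is connected or $X$ has no twins, and
		\item\label{c2} $\overline{Y}$ is connected or $\overline{X}$ has no twins.
	\end{enumerate}
\end{thm}

The difficulty is to show that, under these conditions, quantum automorphisms respect the partition into copies of $Y$.
The only earlier proof that we know for general graphs is the one in \cite{ADKRZ}.
It analyses the Weisfeiler--Leman algorithm on $X[Y]$ by means of a table of triangle counts, a lemma on coloured walks, and a shortest path argument that splits according to parity.
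A theorem of Lupini, Man\v{c}inska and Roberson \cite{LMR20} transfers the outcome to the quantum group, and the theorem of Banica and Bichon on coloured products \cite{BB-free} completes the argument.

Our proof rests on a different observation.
Given a non-edge $pq$, delete $p$ and its neighbours, and look at the component of $q$ in what remains.
If $p$ and $q$ lie in the same copy of $Y$, this component is trapped in that copy and has fewer than $\card{V(Y)}$ vertices.
If they lie in different copies, condition \ref{c1} forces it to have at least $\card{V(Y)}$ vertices, possibly after exchanging $p$ and $q$.
A short computation with projections shows that quantum automorphisms preserve the size of this component.
These two steps replace both the Weisfeiler--Leman analysis and the theorem from \cite{LMR20}.
We also prove what is needed from \cite{BB-free}, so the argument uses only the definitions and basic facts about positivity in $C^*$-algebras.

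Several ingredients have precedents.
Passing from a non-edge $pq$ to a non-edge $pr$ along an edge $qr$ is Gallai's forcing relation \cite{Gal67} in the complement, and the trapping is an instance of the classical fact that this relation cannot leave a module.
In \cite[Section 3]{ADKRZ}, the twin conditions also enter through a comparison with $\card{V(Y)}$, there of a triangle count.
Partial row and column sums are a standard tool for showing that quantum isomorphisms respect the connected components of a graph; see \cite{LMR20,Meu23}, and \cite{FMP25} for general partitions and for blocks.
Lemma~\ref{lem:invariant} adapts this tool to the components of a non-neighbourhood.
The arguments of Section~\ref{sec:main} are condensed forms of known ones, and are credited there.

Section~\ref{sec:prelim} fixes the definitions.
In Section~\ref{sec:distinguish} we show that quantum automorphisms respect the copies of $Y$, and in Section~\ref{sec:main} we deduce Theorem~\ref{main-result}.

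\section{Preliminaries}
\label{sec:prelim}

Graphs are finite and simple, and have at least one vertex.
All $C^*$-algebras and $*$-homomorphisms are unital.

\subsection{Graphs and lexicographic products}
A \emph{non-edge} of a graph $Z$ is an edge of its complement $\overline{Z}$, and the \emph{non-neighbours} of a vertex $p$ are its neighbours in $\overline{Z}$; in particular, $p$ is not one of them.
Two distinct vertices are \emph{twins} if they have the same neighbours, which forces them to be non-adjacent.
As in \cite{AMRSSV}, we let $\rel_Z(p,q)$ record whether $p$ and $q$ are equal, form an edge, or form a non-edge.

The \emph{lexicographic product} $X[Y]$ has vertex set $V(X)\times V(Y)$ and is determined by
\begin{equation}
	\label{eq:lex}
	\rel_{X[Y]}\bigl((a,i),(c,k)\bigr) =
	\begin{cases}
		\rel_X(a,c) & \text{if $a \neq c$},\\
		\rel_Y(i,k) & \text{if $a = c$}.
	\end{cases}
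\end{equation}
Thus $\overline{X[Y]} = \overline{X}[\overline{Y}]$.
We refer to the sets $Y_x \coloneqq \{x\}\times V(Y)$ as the \emph{copies} of $Y$.
A pair of vertices, distinct or not, is \emph{inner} if it lies within one copy, and \emph{outer} otherwise.

\subsection{Quantum automorphism groups of graphs}
A \emph{magic unitary} is a square matrix of projections in a $C^*$-algebra whose rows and columns each sum to $1$.
The entries of any one row or column are then pairwise orthogonal, so every partial row or column sum is a projection.

\begin{definition}
	A \emph{quantum automorphism} of a graph $Z$ is a magic unitary $w = [w_{pp'}]_{p,p'\in V(Z)}$ such that
	\begin{equation}
		\label{eq:qaut}
		w_{pp'}w_{qq'} \neq 0 \quad\Longrightarrow\quad \rel_Z(p,q) = \rel_Z(p',q').
	\end{equation}
	The \emph{quantum automorphism group} $\Qut(Z)$ is given by the universal $C^*$-algebra $C(\Qut(Z))$ generated by the entries of such a matrix, together with this matrix, its \emph{fundamental representation}.
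\end{definition}

This is the definition used in \cite{ADKRZ}, as the part of \eqref{eq:qaut} about equal vertices holds for every magic unitary.
Condition \eqref{eq:qaut} is unchanged if we replace $w$ by its transpose, or $Z$ by $\overline{Z}$.
The quantum automorphisms with entries in $\C$ are the permutation matrices of the automorphisms of $Z$.

\begin{definition}
	A \emph{wreath system} for $X$ and $Y$ consists of a quantum automorphism $v$ of $X$ and quantum automorphisms $u^{(a)}$ of $Y$, for $a \in V(X)$, all over the same $C^*$-algebra, such that $u^{(a)}_{ij}$ commutes with $v_{ab}$ for all $a,b,i,j$.
	Its \emph{product} is the matrix indexed by $V(X)\times V(Y)$ with entries
	\[ w_{ai,bj} \coloneqq u^{(a)}_{ij}v_{ab}, \]
	where $ai$ abbreviates $(a,i)$.
	The \emph{free wreath product} $\Qut(Y)\wr_*\Qut(X)$ of \cite{Bic04} is given by the universal $C^*$-algebra generated by a wreath system, with the product as its fundamental representation.
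\end{definition}

The equality in Theorem~\ref{main-result} means that there is an isomorphism of the two $C^*$-algebras matching the fundamental representations entry by entry.
Such a map respects the comultiplications, which on both sides are given by $w_{pq}\mapsto\sum_r w_{pr}\otimes w_{rq}$.

\section{Distinguishing inner and outer pairs}
\label{sec:distinguish}

For a non-edge $pq$ of a graph $Z$, let $C(p,q)$ be the vertex set of the connected component of $q$ in the subgraph induced on the non-neighbours of $p$.
We first show that its size is a quantum invariant, and then estimate this size in a lexicographic product.

\subsection{Components of non-neighbourhoods}

\begin{lem}
	\label{lem:invariant}
	Let $w$ be a quantum automorphism of a graph $Z$, and let $pq$ and $p'q'$ be non-edges with $w_{qq'}w_{pp'}\neq 0$.
	Then $\card{C(p,q)} = \card{C(p',q')}$.
\end{lem}
\begin{proof}
	Write $C \coloneqq C(p,q)$, $C' \coloneqq C(p',q')$ and $e \coloneqq w_{pp'}$.
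	For $r \in V(Z)$, consider the projection $f_r \coloneqq \sum_{a\in C} w_{ar}$.
	Since the rows of $w$ sum to $1$, we have $\sum_{r\in V(Z)} f_r = \card{C}\cdot 1$.

	If $r,s\in C'$ are adjacent, then
	\[ f_r(1-f_s)e = \sum_{a\in C,\ b\notin C} w_{ar}w_{bs}w_{pp'} = 0. \]
	Indeed, by \eqref{eq:qaut}, a nonzero term would make $b$ a neighbour of $a$ and a non-neighbour of $p$, and so would put $b$ in $C$.
	Adding the same equation with $r$ and $s$ exchanged gives $(f_r-f_s)^2e = 0$.
	The element $h \coloneqq (f_r-f_s)e$ therefore satisfies $h^*h = 0$, whence $f_re = f_se$.

	As $C'$ is connected, $t \coloneqq f_re$ is the same for all $r\in C'$.
	In particular, $f_rt = t$ for all $r\in C'$, so
	\[ \card{C'}\,t^*t = \sum_{r\in C'} t^*f_rt \leq \sum_{r\in V(Z)} t^*f_rt = \card{C}\,t^*t. \]
	Moreover $t\neq 0$, because $w_{qq'}t = w_{qq'}f_{q'}e = w_{qq'}w_{pp'} \neq 0$.
	Hence $\card{C'}\leq\card{C}$.
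	The same argument for the transpose of $w$ gives $\card{C}\leq\card{C'}$.
\end{proof}

\subsection{Components in lexicographic products}

\begin{lem}
	\label{lem:threshold}
	Suppose that $Y$ is connected or $X$ has no twins, and let $n \coloneqq \card{V(Y)}$.
	A non-edge $pq$ of $X[Y]$ is inner if and only if $\card{C(p,q)} < n$ and $\card{C(q,p)} < n$.
\end{lem}
\begin{proof}
	Let $p,q\in Y_x$.
	A vertex outside $Y_x$ with a neighbour in $Y_x$ is adjacent to $p$.
	Hence $C(p,q)\subseteq Y_x\setminus\{p\}$, and likewise $C(q,p)\subseteq Y_x\setminus\{q\}$.

	Now let $p\in Y_x$ and $q\in Y_{x'}$, where $xx'$ is a non-edge of $X$.
	If $Y$ is connected, then $Y_{x'}\subseteq C(p,q)$.
	Otherwise $x$ and $x'$ are not twins, so by symmetry we may assume that some vertex $z$ of $X$ is adjacent to $x'$ but not to $x$.
	Then $z\neq x$, and every vertex of $Y_z$ is a neighbour of $q$ and a non-neighbour of $p$, so $Y_z\subseteq C(p,q)$.
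	Either way, $\card{C(p,q)}\geq n$.
\end{proof}

We say that a quantum automorphism $w$ of $X[Y]$ \emph{respects the copies} if $w_{pp'}w_{qq'} = 0$ whenever exactly one of the pairs $(p,q)$ and $(p',q')$ is inner.

\begin{prop}
	\label{prop:copies}
	If $X$ and $Y$ satisfy \ref{c1} and \ref{c2}, then every quantum automorphism $w$ of $X[Y]$ respects the copies.
\end{prop}
\begin{proof}
	Suppose that $w_{pp'}w_{qq'}$ is nonzero; then so is its adjoint $w_{qq'}w_{pp'}$.
	If $p = q$, then $p' = q'$ by \eqref{eq:qaut}, and both pairs are inner.
	If $pq$ is a non-edge, then so is $p'q'$, and Lemma~\ref{lem:invariant} gives $\card{C(p,q)} = \card{C(p',q')}$ and $\card{C(q,p)} = \card{C(q',p')}$.
	By \ref{c1} and Lemma~\ref{lem:threshold}, the pairs are both inner or both outer.
	If $pq$ is an edge, apply the previous case to the complement $\overline{X}[\overline{Y}]$, using \ref{c2}.
\end{proof}

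\section{Quantum Sabidussi's theorem}
\label{sec:main}

\subsection{Recognizing the free wreath product}
The next lemma holds for all graphs $X$ and $Y$.
It is a form of \cite[Theorem 6.1]{BB-free}, and the matrices $v$ and $u^{(a)}$ constructed in its proof are those of \cite[Section 4]{Cha16}.
For the comparison of row and column sums, see also \cite[Section 5]{ADKRZ} and \cite{FMP25}.

\begin{lem}
	\label{lem:wreath}
	The products of wreath systems for $X$ and $Y$ are exactly the quantum automorphisms of $X[Y]$ that respect the copies.
\end{lem}
\begin{proof}
	By \eqref{eq:lex}, a magic unitary $w$ is a quantum automorphism of $X[Y]$ respecting the copies if and only if $w_{ai,bj}w_{ck,d\ell}\neq 0$ implies that
	\begin{equation}
		\label{eq:respect}
		\rel_X(a,c) = \rel_X(b,d) \quad\text{and, if $a = c$, also}\quad \rel_Y(i,k) = \rel_Y(j,\ell).
	\end{equation}

	Let $w$ be the product of a wreath system.
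	Its entries are products of commuting projections, its row $ai$ sums to $\sum_b v_{ab} = 1$, and its column $bj$ sums to $\sum_a v_{ab} = 1$.
	Thus $w$ is a magic unitary.
	Suppose that
	\[ w_{ai,bj}w_{ck,d\ell} = u^{(a)}_{ij}v_{ab}v_{cd}u^{(c)}_{k\ell} \]
	is nonzero.
	Then $\rel_X(a,c) = \rel_X(b,d)$.
	If $a = c$, then $b = d$ and this element equals $u^{(a)}_{ij}u^{(a)}_{k\ell}v_{ab}$, so $\rel_Y(i,k) = \rel_Y(j,\ell)$.
	This proves \eqref{eq:respect}.

	Conversely, let $w$ be a quantum automorphism that respects the copies.
	Take any row sum $R \coloneqq \sum_\ell w_{ai,b\ell}$ and any column sum $K \coloneqq \sum_k w_{ak,bj}$ of the block of $w$ indexed by $Y_a\times Y_b$.
	Since
	\[ 1-R = \sum_{d\neq b}\sum_\ell w_{ai,d\ell} \qquad\text{and}\qquad 1-K = \sum_{c\neq a}\sum_k w_{ck,bj}, \]
	condition \eqref{eq:respect} gives $R(1-K) = 0 = (1-R)K$, that is, $R = RK = K$.
	So all rows and columns of this block sum to one projection, which we call $v_{ab}$.
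	The row and column sums of $v$ are row and column sums of $w$, so $v$ is a magic unitary.
	Expanding $v_{ab}v_{cd}$ and using \eqref{eq:respect} shows that $v$ is a quantum automorphism of $X$.

	Next, define the projections $u^{(a)}_{ij} \coloneqq \sum_b w_{ai,bj}$.
	Every row and column of $u^{(a)}$ sums to $\sum_b v_{ab} = 1$, and by \eqref{eq:respect} we have $u^{(a)}_{ij}u^{(a)}_{k\ell} = 0$ unless $\rel_Y(i,k) = \rel_Y(j,\ell)$.
	Hence $u^{(a)}$ is a quantum automorphism of $Y$.
	Finally, $u^{(a)}_{ij}$ and $v_{ab}$ are both partial sums of row $ai$ of $w$, and the only term they share is $w_{ai,bj}$.
	Therefore $u^{(a)}_{ij}v_{ab} = w_{ai,bj} = v_{ab}u^{(a)}_{ij}$.
\end{proof}

\subsection{Proof of the theorem}
For necessity we use the usual automorphism from the classical theorem, as in \cite[Section 4]{ADKRZ}.

\begin{proof}[Proof of Theorem~\ref{main-result}]
	Let $w$ be the fundamental representation of $\Qut(X[Y])$.
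	By Lemma~\ref{lem:wreath} and universality, there is a $*$-homomorphism
	\[ \pi : C(\Qut(X[Y])) \to C(\Qut(Y)\wr_*\Qut(X)), \qquad w_{ai,bj}\mapsto u^{(a)}_{ij}v_{ab}. \]
	It is surjective, since summing $u^{(a)}_{ij}v_{ab}$ over $j$ gives $v_{ab}$ and summing it over $b$ gives $u^{(a)}_{ij}$.
	We must show that $\pi$ is injective exactly when \ref{c1} and \ref{c2} hold.

	Suppose that they hold.
	By Proposition~\ref{prop:copies} and Lemma~\ref{lem:wreath}, $w$ is the product of a wreath system in $C(\Qut(X[Y]))$.
	Universality now gives a $*$-homomorphism $\sigma$ in the opposite direction with $\sigma(u^{(a)}_{ij}v_{ab}) = w_{ai,bj}$.
	Then $\sigma\circ\pi$ fixes every generator, so $\pi$ is injective.

	Suppose that \ref{c1} fails.
	Let $x,x'$ be twins in $X$, and let $D\subsetneq V(Y)$ be the vertex set of a component of $Y$.
	No edge joins $\{x\}\times D$ to $\{x'\}\times D$, and all vertices in these two sets have the same neighbours outside their union.
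	Exchanging $(x,y)$ with $(x',y)$ for all $y\in D$, and fixing all other vertices, is therefore an automorphism of $X[Y]$.
	As $D\neq V(Y)$, it takes some inner pair $(p,q)$ to an outer pair $(p',q')$.
	If \ref{c2} fails, we obtain such an automorphism from $\overline{X}[\overline{Y}]$ instead.
	In both cases its permutation matrix defines a $*$-homomorphism $\chi : C(\Qut(X[Y]))\to\C$ with $\chi(w_{pp'}w_{qq'}) = 1$.
	On the other hand, $\pi(w_{pp'}w_{qq'}) = 0$ by Lemma~\ref{lem:wreath}.
	Hence $\pi$ is not injective.
\end{proof}

\begin{note*}
	Theorem~\ref{main-result} remains true if equality is read as abstract isomorphism (compare \cite[Section 4]{Cha16}).
	The algebra $C(\Qut(X[Y]))$ has finitely many characters, one for each automorphism of $X[Y]$, and composition with the surjection $\pi$ maps the characters of $C(\Qut(Y)\wr_*\Qut(X))$ injectively into this set.
	If \ref{c1} or \ref{c2} fails, then $\chi$ is not in the image, so the two algebras have different numbers of characters.
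\end{note*}

\section{Conclusion}
Under Sabidussi's conditions, the copies of $Y$ can be read off from the sizes of the components of non-neighbourhoods in $X[Y]$ and in its complement.
Ordinary automorphisms obviously preserve these sizes, so Lemma~\ref{lem:threshold} already contains the substance of the classical theorem for finite graphs.
Lemma~\ref{lem:invariant} shows that quantum automorphisms of an arbitrary graph preserve them too, and with this the classical argument carries over to the quantum setting.

\begin{thebibliography}{99}

\bibitem{ADKRZ}
A.~S. \'Arnad\'ottir, J.~van Dobben de Bruyn, P.~N. Kar, D.~E. Roberson, and P.~Zeman.
\newblock Quantum Sabidussi's theorem.
\newblock arXiv:2402.12344, 2024.

\bibitem{AMRSSV}
A.~Atserias, L.~Man\v{c}inska, D.~E. Roberson, R.~\v{S}\'amal, S.~Severini, and A.~Varvitsiotis.
\newblock Quantum and non-signalling graph isomorphisms.
\newblock \emph{J. Combin. Theory Ser. B}, 136:289--328, 2019.

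\bibitem{Ban05}
T.~Banica.
\newblock Quantum automorphism groups of homogeneous graphs.
\newblock \emph{J. Funct. Anal.}, 224:243--280, 2005.

\bibitem{BB-free}
T.~Banica and J.~Bichon.
\newblock Free product formulae for quantum permutation groups.
\newblock \emph{J. Inst. Math. Jussieu}, 6:381--414, 2007.

\bibitem{BB-small}
T.~Banica and J.~Bichon.
\newblock Quantum automorphism groups of vertex-transitive graphs of order $\leq 11$.
\newblock \emph{J. Algebraic Combin.}, 26:83--105, 2007.

\bibitem{Bic04}
J.~Bichon.
\newblock Free wreath product by the quantum permutation group.
\newblock \emph{Algebr. Represent. Theory}, 7:343--362, 2004.

\bibitem{Cha16}
A.~Chassaniol.
\newblock Quantum automorphism group of the lexicographic product of finite regular graphs.
\newblock \emph{J. Algebra}, 456:23--45, 2016.

\bibitem{FMP25}
A.~Freslon, P.~Meunier, and P.~Pournajafi.
\newblock Block structures of graphs and quantum isomorphism.
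\newblock arXiv:2502.19343, 2025.

\bibitem{Gal67}
T.~Gallai.
\newblock Transitiv orientierbare Graphen.
\newblock \emph{Acta Math. Acad. Sci. Hungar.}, 18:25--66, 1967.

\bibitem{LMR20}
M.~Lupini, L.~Man\v{c}inska, and D.~E. Roberson.
\newblock Nonlocal games and quantum permutation groups.
\newblock \emph{J. Funct. Anal.}, 279:108592, 2020.

\bibitem{Meu23}
P.~Meunier.
\newblock Quantum properties of $\mathcal{F}$-cographs.
\newblock arXiv:2312.01516, 2023.

\bibitem{Sab59}
G.~Sabidussi.
\newblock The composition of graphs.
\newblock \emph{Duke Math. J.}, 26:693--696, 1959.

\bibitem{Sab61}
G.~Sabidussi.
\newblock The lexicographic product of graphs.
\newblock \emph{Duke Math. J.}, 28:573--578, 1961.

\end{thebibliography}

\end{document}
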